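\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\begin{document}

\title[Sharp well-posedness for gZK on a cylinder]{Sharp well-posedness for the generalized Zakharov-Kuznetsov equation on $\R\times\T$ and growth of higher Sobolev norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $k$-generalized Zakharov-Kuznetsov equation on $\R\times\T$ for $k\ge2$. With $s_k=\max(\frac14,1-\frac2k)$, we prove the following:
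\begin{itemize}
\item The equation is locally well-posed in $H^s$, with smooth dependence on the data, if and only if $s\ge s_k$.
\item The modified equation ($k=2$) is globally well-posed in the entire range $s\ge\frac14$, below the ground state mass in the focusing case.
\item The defocusing equation with even $k\ge4$ is globally well-posed for all $s>s_k$.
\end{itemize}
We also show that for $k\ge6$ the higher Sobolev norms of every $H^1$-bounded solution grow more slowly than any power of time.
\end{abstract}

\maketitle

\section{Introduction}

Given an integer $k\ge2$, we study real-valued solutions of
\begin{equation}\tag{CP$_k$}\label{CP}
\partial_tu+\partial_x\Delta u=\pm\partial_x(u^{k+1}),\qquad u(0)=u_0\in H^s(\R\times\T).
\end{equation}
This is the $k$-generalized Zakharov-Kuznetsov equation, a higher-power version of the plasma model in \cite{ZK}. For $k=2$ it is called the modified equation (mZK). The $L^2$-norm and the energy
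\[
E(u)=\int\tfrac12|\nabla u|^2\pm\tfrac1{k+2}u^{k+2}
\]
are conserved. For even $k$, the sign $+$ is defocusing and the sign $-$ is focusing. We put
\[
s_k:=\max\left(\tfrac14,\,1-\tfrac2k\right),
\]
which for $k\ge3$ is the scaling-critical exponent.

On $\R^2$, the local theory is known to reach $s_k$. Ribaud and Vento \cite{RV} covered $s>s_k$ for $k\ne3$, Gr\"unrock \cite{G} treated critical spaces for $k\ge3$, and Kinoshita \cite{Ki} obtained the optimal endpoint $s=\frac14$ for mZK.

On the cylinder, where there is no decay in $y$, Molinet and Pilod \cite{MP} proved global well-posedness of the quadratic equation in $H^1$, and Cao-Labora \cite{CL} located the threshold for its solvability by iteration. For $k\ge2$, Farah and Molinet \cite{FM} developed the theory in the energy space. Nowicki-Koth \cite{NK1,NK2} then obtained local well-posedness for
\[
s>\tfrac{11}{24}\quad(k=2),\qquad s>\tfrac12\quad(k=3),\qquad s>1-\tfrac{16}{9k}\quad(k\ge4),
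\]
using an $L^4$-estimate with an arbitrarily small loss and bilinear refinements of it.\footnote{We quote these values from \cite{NK3}. One arXiv version of \cite{NK1} states $s>\frac38$ for $k=2$.} The sharp $L^4$-estimate is the subject of a recent preprint by Ba\c{s}ako\u{g}lu, Hu, Wang and Y{\i}lmaz \cite{BHWY}.

Our starting point is \cite{NK3}. There the $I$-method \cite{CKSTT} is used to show that mZK is globally well-posed on the cylinder for $s>\frac{36}{49}$, and the optimal local regularity is recorded as an open question for every $k\ge2$. We first answer this question. The space $Y^s(I)\subset C(I,H^s)$ is defined in Section 2.

\begin{theorem}\label{LWP}
Let $k\ge2$ and $s\ge s_k$. For every $u_0\in H^s(\R\times\T)$ there are $T>0$ and a unique solution $u\in Y^s([-T,T])$ of \eqref{CP}, and the data-to-solution map is real analytic near $u_0$. If $s_k<s'\le s$, or if $k=2$ and $s'=\frac14$, then $T$ can be chosen to depend only on $k,s,s'$ and $\|u_0\|_{H^{s'}}$.

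For $s<s_k$, there is no $T>0$ for which the data-to-solution map $H^s\to C([0,T],H^s)$ is $C^{k+1}$ at the origin.
\end{theorem}

Next, we close the gap between the local and the global theory for mZK, including the endpoint.

\begin{theorem}\label{GWP}
Assume one of the following.
\begin{enumerate}
\item[a)] $k=2$ and $s\ge\frac14$. In the focusing case, assume also $\|u_0\|_{L^2}<\|Q\|_{L^2(\R^2)}$, where $Q$ is the ground state of $\Delta Q-Q+Q^3=0$.
\item[b)] $k\ge4$ is even, the equation is defocusing, and $s>1-\frac2k$.
\end{enumerate}
Then the solution of \eqref{CP} is global and belongs to $Y^s([-T,T])$ for every $T>0$. If $s_k<s<1$, then
\begin{equation}\label{lowgrowth}
\sup_{|t|\le T}\|u(t)\|_{H^s}\les
\begin{cases}
(1+T)^{\frac{s(1-s)}{4s-1}+},&k=2,\\
(1+T)^{\frac{s(1-s)}{12s-6}+},&k=4,\\
(1+T)^{0+},&k\ge6.
\end{cases}
\end{equation}
\end{theorem}

The last part concerns regular solutions. Following Bourgain \cite{B1}, Staffilani \cite{St}, and C\^ote and Valet \cite{CV}, it was shown in \cite{NK3} that the global solutions of \cite{FM} satisfy $\|u(t)\|_{H^s}\les(1+|t|)^{(s-1)+}$ for even $s$ and all $k\ge2$. We lower the exponent for every $k$ and remove it for $k\ge6$. No smallness or sign condition is imposed, so the solution need not disperse.

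\begin{theorem}\label{Growth}
Let $k\ge2$, $s>1$ and $\gamma_k:=\max(0,\frac{6-k}{12})$. Let $u$ be a global $H^s$-solution of \eqref{CP} with $\sup_t\|u(t)\|_{H^1}<\infty$. Then
\[
\|u(t)\|_{H^s}\le C\|u_0\|_{H^s}+C(1+|t|)^{\gamma_k(s-1)}\exp\Big(C\sqrt{\log(2+|t|)}\Big)
\]
for all $t\in\R$, where $C$ depends only on $k$, $s$ and $\sup_t\|u(t)\|_{H^1}$.
\end{theorem}

We do not treat global existence for large data at $s=s_k$ when $k\ge4$, and we do not claim that the growth rates are optimal.

Theorem \ref{LWP} rests on two new estimates for the free evolution. The first is a sharp bilinear estimate. Unlike the refinements in \cite{NK1}, it remains valid when the output frequency approaches the lines $q^2=3\xi^2$, on which the Hessian of the phase degenerates. The second is a scale-invariant $L^5$-estimate, which we deduce from the first.

For the global results we use the energy of a frequency truncation of $u$, as in the $I$-method, but we do not simply add up its increments over local existence intervals. A wave of frequency $L$ travels in $x$ at speed about $L^2$. The mass and energy below frequency $K\ll L$ travel at speed $O(K^2)$. The wave therefore crosses the low-frequency part of $u$ only once, which gives a smoothing estimate that is almost independent of the length of the time interval. By induction, the interval on which we control the high frequencies can be lengthened by an arbitrarily large factor, at the cost of raising the frequency threshold by a fixed factor.

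This argument has several sources. The smoothing estimate is Kato's \cite{Ka}, with a weight built from the solution, as in the bilinear virial identities of Planchon and Vega \cite{PV}; see also \cite{Tao} for mass and energy currents of KdV type. Such identities were used to propagate estimates over long times by Dodson \cite{D} and by Ifrim and Tataru \cite{IT}. Closest in spirit is the recent work of Wang \cite{W}, who combines them with a truncated energy for the mass-critical Schr\"odinger equation. See also \cite{NLS} and the induction on frequency of Su and Zhao discussed there.

\section{Preliminaries}

\subsection{Notation}

Let $X=\R\times\T$, $F(u)=\pm u^{k+1}$ and $G(u)=\pm u^{k+2}/(k+2)$. An exponent $a+$ stands for any number larger than $a$. For $\zeta=(\xi,q)\in\R\times\Z$ we write
\[
\varphi(\zeta)=\xi^3+\xi q^2,\qquad |\zeta|^2=3\xi^2+q^2=\partial_\xi\varphi(\zeta).
\]
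The free propagator $S(t)$ has symbol $e^{it\varphi}$. Because of the symmetry $(t,x)\mapsto(-t,-x)$, it suffices to consider positive times.

The letters $K,L,N$ denote dyadic numbers $\ge1$. Fix a smooth $\psi$ with $0\le\psi\le1$, $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Let $P_{\le N}$ have symbol $\psi(|\zeta|/N)$, and interpret it as zero if the index is smaller than $1$. Put $P_N=P_{\le N}-P_{\le N/2}$, $u_N=P_Nu$, $u_{\le N}=P_{\le N}u$ and $u_{>N}=u-u_{\le N}$. A function \emph{has frequency $N$} if its spatial Fourier transform is supported in $\{N/2\le|\zeta|\le2N\}$, or in $\{|\zeta|\le2\}$ when $N=1$.

Smooth multipliers at scale $N$, such as $P_{\le N}$ and $N^{-1}\nabla P_{\le N}$, are convolutions with kernels $\kappa$ satisfying
\begin{equation}\label{kernel}
\int_X|\kappa(x,y)|(1+N|x|)^2\,dx\,dy\les1.
\end{equation}
We refer to them as \emph{averages of translations}. By Minkowski's inequality they act boundedly on all the translation-invariant seminorms below.

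Dependence on the length of a time interval is measured by
\[
\omega_2(T)=(T+T^3)^{\frac16},\qquad \omega_k(T)=(1+T)^{\max(0,\frac{6-k}6)}\quad(k\ge3).
\]

\subsection{Function spaces}

We use the $V^2$-spaces of \cite{KT,HHK}. For a compact interval $I$, let $V=V(I)$ be the space of right-continuous $u:I\to L^2(X)$ for which
\[
\|u\|_V:=\sup_{t\in I}\|u(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|S(-t_j)u(t_j)-S(-t_{j-1})u(t_{j-1})\|_{L^2}^2\Big)^{\frac12}
\]
is finite. The Banach space $Y^s(I)$ consists of all $u\in C(I,H^s)$ with
\[
\|u\|_{Y^s}^2:=\sum_NN^{2s}\|u_N\|_V^2<\infty.
\]
We write $\iint$ for integration over $I\times X$ and set $\|f\|_{V'(I)}=\sup_{\|w\|_V\le1}|\iint fw|$. This quantity is monotone and subadditive in $I$, and it is at most $\|f\|_{L^1(I,L^2)}$.

A \emph{step wave} is a function $\sum_j1_{I_j}(t)S(t)f_j$, where $(I_j)$ is a finite partition of $I$ into intervals that are closed on the left. Its $V$-norm is $\les\|(f_j)\|_{\ell^2L^2}$. Testing Duhamel's formula against step waves gives
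\begin{equation}\label{duhamel}
\|u\|_V\les\|u(t_0)\|_{L^2}+\|(\partial_t+\partial_x\Delta)u\|_{V'},\qquad t_0\in I.
\end{equation}
We also recall the transfer principle from \cite{HHK}, with its short proof.

\begin{lemma}\label{transfer}
Let $2<p\le\infty$. Let $\mathcal Y$ be a continuous seminorm on the functions in $L^\infty(I,L^2)$ with Fourier support in a fixed closed set. If $\mathcal Y\le C_p\|(f_j)\|_{\ell^pL^2}$ on step waves, then $\mathcal Y(u)\les C_p\|u\|_V$. If in addition $\mathcal Y\le C_2\|(f_j)\|_{\ell^2L^2}$ on step waves, then
\[
\mathcal Y(u)\les C_2\log(2+C_p/C_2)\|u\|_V.
\]
\end{lemma}

\begin{proof}
Let $\|u\|_V=1$ and $m\ge0$. Stop whenever $S(-t)u(t)$ leaves the ball of radius $2^{-m}$ around its value at the previous stop. There are at most $4^m$ stops. Freezing $S(-t)u(t)$ between them gives a step wave $u^m$ with $\|u-u^m\|_{L^\infty L^2}\le2^{-m}$. With $u^{-1}=0$, the difference $u^m-u^{m-1}$ has $O(4^m)$ steps of size $O(2^{-m})$. Its seminorm is $\les C_p2^{-m(1-2/p)}$, and also $\les C_2$ under the second assumption. Summation in $m$ proves both claims.
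\end{proof}

\section{Strichartz-type estimates}

In this section functions may be complex-valued, and $I$ has length $T\in(0,\infty)$. For a pair of frequencies $(\zeta_1,\zeta_2)$ we write $\zeta=(\xi,q)=\zeta_1+\zeta_2$ and
\[
\Phi=\varphi(\zeta_1)+\varphi(\zeta_2),\quad d=|\zeta_1|^2-|\zeta_2|^2,\quad n=q_1-q_2,\quad D=3\xi^2-q^2.
\]
With $\xi'=\xi_1-\xi_2$ we have $d=3\xi\xi'+qn$ and $4\Phi=\varphi(\zeta)+3\xi\xi'^2+2q\xi'n+\xi n^2$. Hence, for fixed $\zeta$ with $\xi\ne0$,
\begin{equation}\label{algebra}
\Phi=\frac{\varphi(\zeta)}4+\frac{d^2+Dn^2}{12\xi},\qquad \partial_{\xi_1}\Phi=d,\qquad\partial_{\xi_1}d=6\xi.
\end{equation}

For a measurable set $\Gamma$ of pairs, let $\Pi_\Gamma$ be the part of $S(t)f\cdot S(t)g$ produced by $(\zeta_1,\zeta_2)\in\Gamma$. Multiply it by a time cutoff that is $\gtrsim1$ on $I$ and whose Fourier transform is $O(T)$ and supported in $[-T^{-1},T^{-1}]$. Plancherel's theorem and the Cauchy-Schwarz inequality give
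\begin{equation}\label{CS}
\|\Pi_\Gamma\|_{L^2(I\times X)}^2\les\sup_{\zeta,\tau}T\,\big|\{\zeta_1:(\zeta_1,\zeta-\zeta_1)\in\Gamma,\ |\Phi-\tau|\le T^{-1}\}\big|\ \|f\|_{L^2}^2\|g\|_{L^2}^2.
\end{equation}
Suppose, for example, that $f$ has frequency $L$ and $g$ has frequency $N\le L/8$. Then $d\gtrsim L^2$ and $q_2$ takes $O(N)$ values. This yields the estimate of Molinet and Pilod \cite{MP},
\begin{equation}\label{MP}
\|S(t)f\,S(t)g\|_{L^2(I\times X)}^2\les NL^{-2}\|f\|_{L^2}^2\|g\|_{L^2}^2.
\end{equation}
Our main bilinear estimate requires no separation of the frequencies.

\begin{prop}\label{bilinear}
If $\widehat f$ and $\widehat g$ are supported in $\{|\zeta|\les N\}$, then
\[
\big\||D_x|^{\frac12}(S(t)f\,S(t)g)\big\|_{L^2(I\times X)}^2\les N^{\frac12}\omega_2(T)\|f\|_{L^2}^2\|g\|_{L^2}^2.
\]
\end{prop}

\begin{proof}
Normalize $f$ and $g$ in $L^2$, and put
\[
\nu=\max(1,T^{-\frac13}),\qquad\Theta=\nu(NT)^{\frac12}\sim N^{\frac12}\omega_2(T).
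\]
Note that $\Theta\ge(N^3T)^{1/6}$. By Bernstein's inequality, the region $|\xi|\le M$ contributes $O(MN^2T)$ to the left-hand side. This settles the case $N^3T\le1$. For $N^3T>1$ it disposes of the region $|\xi|\les(N^2T)^{-1}$.

Decompose the rest according to $M\le|\xi|<2M$, where $M\in2^\Z$ and $(N^2T)^{-1}\le M\les N$. Put $R_0=(M/T)^{1/2}$. For $R=2^jR_0$ with $j\ge0$, restrict further to $R/2<|d|\le R$, or to $|d|\le R_0$ if $j=0$. Call the resulting set $\Gamma$. Since $|d|\les N^2$, only $O(\log^2(2+N^3T))$ pairs $(M,R)$ occur, and this number is $\les\Theta^{1/2}$. By the triangle inequality it suffices to prove
\begin{equation}\label{piece}
M\|\Pi_\Gamma\|_{L^2}^2\les1+\Theta\,(M/N)^{\frac18}(R_0/R)^{\frac14}.
\end{equation}

Fix $\zeta$ and $\tau$. By \eqref{algebra}, the condition $|\Phi-\tau|\le T^{-1}$ implies
\begin{equation}\label{level}
|d^2+Dn^2-c|\le24R_0^2,\qquad c=c(\zeta,\tau).
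\end{equation}
For fixed $q_1$ this confines $d$ to a set of measure $O(R_0^2/R)$. Consequently,
\begin{equation}\label{fibre}
\text{for fixed $q_1$, the admissible $\xi_1$ have measure }O\big((TR)^{-1}\big).
\end{equation}
We split $\Gamma$ into two parts by means of the threshold
\[
\eta=\nu\,(M/N)^{\frac34}(R/R_0)^{\frac12}.
\]

\noindent(i) \underline{$|\sqrt3|\xi|-|q||\ge\eta$}: Here $|D|\ge M\eta$, and we count as in \cite{TT,NK1}. By \eqref{level} we have $|Dn^2-c|\les R^2$, which leaves $O(1+R|D|^{-1/2})$ values of $n$. Thus \eqref{CS} and \eqref{fibre} bound the contribution to \eqref{piece} by
\[
\frac MR+\Big(\frac M\eta\Big)^{\frac12}=(MT)^{\frac12}\frac{R_0}R+\Big(\frac N\nu\Big)^{\frac12}\Big(\frac MN\Big)^{\frac18}\Big(\frac{R_0}R\Big)^{\frac14}.
\]
This is acceptable, because $\nu^3T\ge1$ means that $(N/\nu)^{1/2}\le\Theta$.

\smallskip
\noindent(ii) \underline{$|\sqrt3|\xi|-|q||<\eta$}: We show that each input frequency reaches only few output modes $q$. By reflection in $y$, assume $\xi q\ge0$. We use the symmetrizing variables $\alpha=\sqrt3\xi+q$ and $\beta=\sqrt3\xi-q$ (cf.\ \cite{GH}), and define $\alpha_i,\beta_i$ likewise. Then $|\alpha|\ge M$, $|\beta|<\eta$, and
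\[
2d=\alpha(\alpha_1-\alpha_2)+\beta(\beta_1-\beta_2).
\]
Therefore $|\alpha_1-\alpha_2|\les\ell:=(R+\eta N)/M$. Observe that $\ell\gtrsim1+\eta$. Since $q=\alpha_1-\frac12(\alpha_1-\alpha_2)-\frac12\beta$, we obtain $|q-\alpha_1|\le C\ell$.

Let $f^{(q)}$ be the Fourier restriction of $f$ to $\{|\alpha_1-q|\le C\ell\}$, so that $\sum_q\|f^{(q)}\|_{L^2}^2\les\ell$. Denote Fourier coefficients in $y$ by subscripts. For fixed $q_1$ and $q_2$, \eqref{CS} and \eqref{fibre} give a bilinear bound with constant $R^{-1/2}$. Hence the $q$-th coefficient of the present contribution has $L^2$-norm
\[
\les R^{-\frac12}\sum_{q_1}\|f^{(q)}_{q_1}\|_{L^2_x}\|g_{q-q_1}\|_{L^2_x}\les R^{-\frac12}\|f^{(q)}\|_{L^2}.
\]
Squaring and summing in $q$, we bound the contribution to \eqref{piece} by
\[
\frac{M\ell}R=1+\Theta\,(M/N)^{\frac14}(R_0/R)^{\frac12}.\qedhere
\]
\end{proof}

In particular, if $\widehat f$ is supported in $\{|\zeta|\les N,\ \xi\sim M\}$ with $M>0$, then the choice $g=f$ gives
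\begin{equation}\label{L4block}
\|S(t)f\|_{L^4(I\times X)}^4\les N^{\frac12}M^{-1}\omega_2(T)\|f\|_{L^2}^4.
\end{equation}
The factor $T^{1/6}$ that this estimate gains on short intervals allows us to reach the scaling line.

\begin{prop}\label{L5}
If $f$ has frequency $N$, then $\|S(t)f\|_{L^5(I\times X)}\les(1+T)^{\frac1{10}}\|f\|_{L^2}$.
\end{prop}

\begin{proof}
By the Littlewood-Paley inequality in $x$ and complex conjugation, we may assume that $M\le\xi\le2M$ on the support of $\widehat f$, where $M\in2^\Z$ and $M\les N$. Let $\mathcal Q$ be the set of $q$ that occur. Unless $N=1$ or $M\sim N$, we have $|q|\sim N$ on $\mathcal Q$. Let $\mathcal S$ be the operator with symbol $e^{it\varphi}\psi_0(\xi/M)1_{\mathcal Q}(q)$, where $\psi_0\in C_c^\infty(0,\infty)$ is real and equals $1$ on $[1,2]$. Up to a constant, $\mathcal S\mathcal S^*$ is space-time convolution with
\[
\mathcal K(t,x,y)=\sum_{q\in\mathcal Q}e^{iqy}\kappa(t,x+tq^2),\qquad\kappa(t,x)=\int e^{i(x\xi+t\xi^3)}\psi_0(\xi/M)^2\,d\xi.
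\]
Put $\rho=1+M^3|t|$. Van der Corput's lemma and integration by parts give $|\kappa|\les M\rho^{-1/2}(1+M|x|/\rho)^{-2}$. If $|q|\sim N$, the distinct points $tq^2$ are separated by $\gtrsim N|t|$, so
\begin{equation}\label{Kbound}
|\mathcal K(t,x,y)|\les M\rho^{-\frac12}\Big(1+\frac\rho{MN|t|}\Big).
\end{equation}
This also holds if $N=1$ or $M\sim N$, since the bracket then dominates $\#\mathcal Q$.

Decompose $\mathcal K$ smoothly into pieces supported in $|t|\sim\tau$, with $\tau\in2^\Z$. Only $\tau\les T$ matters. Let $\mathcal T_\tau$ be the corresponding convolution operator on $\R\times X$, and let $\mathcal K_\tau$ be the supremum of its kernel. Then
\[
\|\mathcal T_\tau\|_{L^1\to L^\infty}\le\mathcal K_\tau,\qquad\|\mathcal T_\tau\|_{L^2\to L^2}\les\tau,\qquad\|\mathcal T_\tau\|_{L^{4/3}\to L^4}^2\les N^{\frac12}M^{-1}\omega_2(\tau).
\]
For the last bound, partition $\R$ into intervals of length $\tau$; each interacts with $O(1)$ others. On a pair of intervals, write the time cutoff as a Fourier integral and apply \eqref{L4block} and its dual. Interpolation yields
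\[
\|\mathcal T_\tau\|_{L^{5/4}\to L^5}^5\les\min\big(\tau^2\mathcal K_\tau^3,\ NM^{-2}\omega_2(\tau)^2\mathcal K_\tau\big).
\]

\noindent(i) \underline{$N^3\tau\le1$}: Since $\mathcal K_\tau\les N^2$, the first entry is $\les(N^3\tau)^2$.

\noindent(ii) \underline{$N^3\tau>1$, and $M^3\tau\le1$ or $M^2\le N$}: By \eqref{Kbound}, $\mathcal K_\tau\les\tau^{-1/3}+(N\tau)^{-1}$. The first entry is $\les\tau+(N^3\tau)^{-1}$.

\noindent(iii) \underline{$M^3\tau>1$ and $M^2>N$}: By \eqref{Kbound}, $\mathcal K_\tau\les M^{3/2}N^{-1}\tau^{-1/2}$. The second entry is $\les(M^3\tau)^{-1/6}+\tau^{1/2}$.

In each case the fifth roots sum over $\tau\les T$ to $O((1+T)^{1/5})$. This bounds $\mathcal S\mathcal S^*$ and proves the claim.
\end{proof}

\begin{cor}\label{Vest}
Let $u$ have frequency $N$ and let $v$ have Fourier support in $\{|\zeta|\les N\}$. With all norms taken over $I\times X$,
\begin{gather}
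\|u\|_{L^{k+2}}^{k+2}\les\omega_k(T)N^{k-3}\|u\|_V^{k+2}\qquad(k\ge3),\label{Lp}\\
\|u\|_{L^4}\les\omega_2(T)^{\frac12}\|u\|_V,\qquad\|\partial_xu\|_{L^4}\les\omega_2(T)^{\frac14}N^{\frac78}\|u\|_V,\label{L4}\\
\||D_x|^{\frac12}(uv)\|_{L^2}\les\omega_2(T)^{\frac12}N^{\frac14}\|u\|_V\|v\|_V.\label{Vbil}
\end{gather}
\end{cor}

\begin{proof}
First consider free waves. Each $y$-mode is a translated Airy wave. The global $L^8_{tx}$-estimate for the Airy equation with $L^2$-data \cite{KPV} and Minkowski's inequality give $\|S(t)f\|_{L^8_{tx}L^2_y}\les\|f\|_{L^2}$. By Bernstein's inequality, the $L^8$- and $L^\infty$-norms are $\les N^{3/8}\|f\|_{L^2}$ and $\les N\|f\|_{L^2}$, respectively. Together with Proposition \ref{L5}, H\"older's inequality gives \eqref{Lp}.

The first bound in \eqref{L4} follows from $\|u\|_{L^4}\le\|u\|_{L^2}^{1/6}\|u\|_{L^5}^{5/6}$. The second follows from \eqref{L4block} by summation over $M\les N$. These linear bounds pass to $V$ by Lemma \ref{transfer}.

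For \eqref{Vbil}, take step waves with data $(I_i,f_i)$ and $(I'_j,g_j)$. Since $\omega_2^6$ is superadditive, H\"older's inequality gives
\begin{equation}\label{holderstep}
\sum_{i,j}\omega_2(|I_i\cap I_j'|)\|f_i\|_{L^2}^2\|g_j\|_{L^2}^2\le\omega_2(T)\|(f_i)\|_{\ell^{12/5}L^2}^2\|(g_j)\|_{\ell^{12/5}L^2}^2.
\end{equation}
Now use Proposition \ref{bilinear}, and Lemma \ref{transfer} in each factor with $p=\frac{12}5$.
\end{proof}

\begin{rem}
We claim no novelty for the first bound in \eqref{L4}; see \cite{NK1,BHWY}. On its own it would lead to $s\ge\frac12$ for mZK. The exponent $\frac14$ comes from \eqref{Vbil}.
\end{rem}

\section{Sharp local well-posedness}

\subsection{Multilinear estimates}

From now on functions are real-valued, $k\ge2$ is fixed, and $\omega=\omega_k(|I|)$. The length of $I$ remains arbitrary, because the estimates will be reused in Section 5. We measure the effect of a function $g$ on waves of frequency $L$ by the translation-invariant seminorm
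\[
z_L(g)=\sup\Big\{\Big(L\iint w^2|g|^k\Big)^{\frac1k}:\ w\text{ has frequency }L,\ \|w\|_V\le1\Big\}.
\]
Note that $z_L(g_{\le N})\les z_L(g_{\le N'})$ for $N<N'$, since $g_{\le N}=P_{\le N}g_{\le N'}$.

\begin{lemma}\label{zlemma}
Let $g$ have frequency $N$, where $N\les L$ if $k\ge3$, and $N\le L/8$ if $k=2$. Then
\[
z_L(g)\les(N/L)^{\frac1{2k}}\omega^{\frac1k}N^{s_k}\|g\|_V.
\]
\end{lemma}

\begin{proof}
Let $k=2$. For normalized free waves on an interval of length $T$, \eqref{MP} and Bernstein's inequality give
\[
L\|wg\|_{L^2}^2\les\min(N/L,\,TLN^2)\le T^{\frac16}N^{\frac12}(N/L)^{\frac23}.
\]
This passes to $V$ by \eqref{holderstep} and Lemma \ref{transfer}.

Let $k\ge3$ and $\|g\|_V=1$. If $N\sim L$, use H\"older's inequality and \eqref{Lp}. If $N\le L/8$, let $w$ be a step wave with data $(f_j)$. Combine \eqref{MP} with Bernstein's inequality for the other $k-2$ copies of $g$, and apply Lemma \ref{transfer} to $g$ with $p=k$. This gives
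\[
L\iint w^2|g|^k\les L^{-1}N^{k-1}\|(f_j)\|_{\ell^2L^2}^2.
\]
By H\"older's inequality and \eqref{Lp}, the same quantity is $\les\omega L^{k-2}\|(f_j)\|_{\ell^{k+2}L^2}^2$. Since $\omega\ge1$, the second part of Lemma \ref{transfer} yields
\[
z_L(g)^k\les\omega N^{k-2}(N/L)\log^2(L/N).
\]
As $ks_k=k-2$, the claim follows.
\end{proof}

Fix a dyadic $C_*\ge32k$. Given a dyadic threshold $L_0$, define
\[
\|u\|_W=\omega^{\frac1k}\sup_{N\ge L_0}N^{s_k}\|u_N\|_V,\qquad
\|u\|_Z=\begin{cases}\sup_{L\ge L_0}z_L(u_{\le C_*L}),&k\ge3,\\ \sup_{L\ge L_0}z_L(u_{\le L/8})+\|u\|_W,&k=2.\end{cases}
\]
Both seminorms decrease as $L_0$ increases. By Lemma \ref{zlemma},
\begin{equation}\label{ZW}
\|u\|_Z\les\|u\|_W\les\omega^{\frac1k}\|u\|_{Y^{s_k}}\qquad\text{if }L_0=1.
\end{equation}

A \emph{monomial of frequency $L$} is a product $w_1w_2g_1\cdots g_k$ in which $\partial_x$ has been applied to exactly one factor. Here $w_1$ has frequency $L$, $w_2$ has frequency $L'\in[L/C_*,L]$, and $g_j=P_{\le N_j}v_j$ with $N_j\le L$.

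\begin{prop}\label{monomial}
Suppose that $L_0=1$ or $L\ge64C_*L_0$. Every monomial $\mathfrak m$ of frequency $L$ satisfies
\[
\Big|\iint\mathfrak m\Big|\les\|w_1\|_V\|w_2\|_V\prod_{j=1}^k\|v_j\|_Z.
\]
For $k\ge3$, the same bound holds for $\iint|\mathfrak m|$.
\end{prop}

\begin{proof}
On each factor, $\partial_x$ acts as $L$ times an average of translations. By H\"older's inequality,
\begin{equation}\label{holder}
\iint|\mathfrak m|\les\|w_1\|_V\|w_2\|_V\prod_jz_L(g_j)^{\frac12}z_{L'}(g_j)^{\frac12}.
\end{equation}
This proves the claim for $k\ge3$.

For $k=2$, split $g_j=g_j'+g_j''$, where $g_j'=P_{\le\min(N_j,L'/8)}v_j$. Then $g_j''$ is a sum of $O(1)$ terms $P_Nv_j$ with $L'/8<N\le L$. Write
\[
g_1g_2=g_1'g_2'+g_1''g_2+g_1'g_2''.
\]
The first term is covered by \eqref{holder}. Up to exchanging $v_1$ and $v_2$, each remaining contribution has three factors $h_1,h_2,h_3$ with frequencies in $(L'/8,L]$ and a fourth factor $g=P_{\le N}v_2$ with $N\le L$. Moreover,
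\begin{equation}\label{threeh}
\omega^{\frac12}L^{\frac14}\prod_i\|h_i\|_V\les\|w_1\|_V\|w_2\|_V\|v_1\|_Z.
\end{equation}
Split $g$ at one eighth of the frequency of $h_i$. The definition of $Z$ controls the lower part, and \eqref{Vbil} controls the upper part. Hence
\begin{equation}\label{hg}
\||D_x|^{\frac12}(h_ig)\|_{L^2}\les\|h_i\|_V\|v_2\|_Z.
\end{equation}
Finally, integration by parts gives
\[
2\int(\partial_xf_0)f_1f_2f_3=\int\partial_x(f_0f_1)f_2f_3+\int\partial_x(f_0f_2)f_1f_3+\int\partial_x(f_0f_3)f_1f_2.
\]
In each term on the right we put half a derivative on each pair. We estimate the pair containing $g$ by \eqref{hg} and the other by \eqref{Vbil}, and conclude with \eqref{threeh}.
\end{proof}

\begin{cor}\label{nonlinear}
If $L_0=1$ or $L\ge64C_*L_0$, then
\[
\|\partial_xP_L(v_1\cdots v_{k+1})\|_{V'}\les\sum_{i\ne j}\ \sum_{N\ge L/C_*}\|P_Nv_i\|_V\big(\|v_j\|_Z+\|v_j\|_W\big)\prod_{l\ne i,j}\|v_l\|_Z.
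\]
\end{cor}

\begin{proof}
We estimate $\iint(\partial_xw_L)v_1\cdots v_{k+1}$ for $\|w\|_V\le1$. Decompose the inputs dyadically and single out the factor $P_Nv_i$ of highest frequency, breaking ties by the index. The other factors sum to $P_{\le N}v_l$ or $P_{\le N/2}v_l$. Only $N\ge L/C_*$ contributes.

If $N\le4L$, we have a monomial with leading factors $w_L$ and $P_Nv_i$, and Proposition \ref{monomial} applies.

If $N\ge8L$, single out also the second highest input $P_{N'}v_j$. The integral vanishes unless $N'\ge N/C_*$. We obtain a monomial of frequency $N$ in which $w_L=P_{\le2L}w_L$ is one of the factors $g$. By \eqref{ZW},
\[
\|w_L\|_Z\|P_{N'}v_j\|_V\les\omega^{\frac1k}L^{s_k}\|P_{N'}v_j\|_V\les\|v_j\|_W,
\]
so Proposition \ref{monomial} applies again.
\end{proof}

\subsection{The fixed-point argument and optimality}

\begin{proof}[Proof of Theorem \ref{LWP}]
Take $L_0=1$ and $I=[0,T]$ with $T\le1$. By Corollary \ref{Vest}, dyadic expansions of functions in $Y^{s_k}$ converge in $L^{k+2}(I\times X)$. So the nonlinearity is a distribution and the decompositions above are justified. Put
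\[
\mathcal N(v_1,\dots,v_{k+1})=\pm\int_0^tS(t-t')\partial_x(v_1\cdots v_{k+1})\,dt'.
\]
Its dyadic pieces are continuous in time. We use the norm
\[
\|u\|_*=\|u\|_{Y^{s_k}}+(1+\|u_0\|_{H^s})^{-1}\|u\|_{Y^s},
\]
for which $\|S(t)u_0\|_*\les A:=1+\|u_0\|_{H^{s_k}}$. Since $s\ge s_k>0$, we deduce from \eqref{duhamel}, \eqref{ZW}, Corollary \ref{nonlinear} and Schur's test that
\begin{equation}\label{contraction}
\|\mathcal N\|_*\les\begin{cases}T^{\frac16}\|v_1\|_*\|v_2\|_*\|v_3\|_*,&k=2,\\ \sum_{i\ne j}\|v_i\|_*\|v_j\|_*\prod_{l\ne i,j}\|v_l\|_Z,&k\ge3.\end{cases}
\end{equation}
For $k=2$, the Duhamel map is thus a contraction once $T^{1/6}A^2\ll1$.

For $k\ge3$, Lemma \ref{zlemma} and Bernstein's inequality give
\[
z_L(u_{\le K})^k\les_K\min(LT,L^{-\frac12})\|u\|_{Y^{s_k}}^k\le T^{\frac13}\|u\|_{Y^{s_k}}^k.
\]
Therefore
\begin{equation}\label{Zsmall}
\|u\|_Z\les C(K)T^{\frac1{3k}}\|u\|_{Y^{s_k}}+\|u_{>K}\|_{Y^{s_k}}.
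\end{equation}
Given $0<b\le1$, we can thus choose $T$ so that $\|S(t)u_0\|_Z\le b$. The choice is uniform on bounded subsets of $H^{s'}$ for $s'>s_k$. On the ball $\|u-S(t)u_0\|_*\le b$ we have $\|u\|_Z\les b$. By \eqref{contraction}, the nonlinear term has norm $\les A^2b^{k-1}$ and Lipschitz constant $\les A^2b^{k-2}$ there. For small $b=b(A)$ we obtain a contraction.

In both cases the implicit function theorem gives analytic dependence. Uniqueness in $Y^{s_k}$ follows by applying \eqref{contraction} and \eqref{Zsmall} to the difference of two solutions on short intervals.

If the solution map is $C^{k+1}$ at the origin, then, as in \cite{B2}, differentiation gives
\[
\sup_{0\le t\le T}\|\mathcal N(Sf,\dots,Sf)(t)\|_{H^s}\les\|f\|_{H^s}^{k+1}.
\]
First let $\widehat f$ be the indicator of $\{N\le|\zeta|\le2N\}$, and take $t=cN^{-3}$ with $c$ small. All phases are $O(c)$, so the left-hand side is $\gtrsim N^{s+2k-1}$. The right-hand side is $\sim N^{(k+1)(s+1)}$, which forces $s\ge1-\frac2k$.

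For $k=2$, use the mKdV example in which $\widehat f$ is the indicator of $\{q=0,\ ||\xi|-N|\le N^{-1/2}\}$. For outputs near $(N,0)$, the resonance function $3(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$ is $O(1)$. At a small fixed time we obtain $N^{s-1/4}\les N^{3(s-1/4)}$, which forces $s\ge\frac14$.
\end{proof}

\section{Global well-posedness below $H^1$}

\subsection{Setup and the long-time estimate}

Put $\Ecal(f)=\|\nabla f\|_{L^2}^2+\|f\|_{L^{k+2}}^{k+2}$. For parameters $B\ge1$ and $0\le a\le1$, define
\[
B_N=B+aN^{1-s_k},\qquad c_N=B_N/N,\qquad\sigma_N=N^{s_k}c_N=BN^{s_k-1}+a.
\]
We consider a solution $u\in C([0,T],H^\infty)$ such that
\begin{equation}\label{hyp}
\|u(t)\|_{L^2}\le A,\qquad\Ecal(u_{\le N}(t))\le A^2B_N^2\qquad\text{for all }N\text{ and }t\in[0,T].
\end{equation}
Then $\|u_N(t)\|_{L^2}\les_Ac_N$, so the nonincreasing sequence $\sigma_N$ bounds the size of $u_N$ in $H^{s_k}$. Theorems \ref{GWP} and \ref{Growth} will both follow from

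\begin{prop}\label{long}
Let $A\ge1$ and $0<\delta\le\frac1{40}$, and put $C_2=(k+2)(k+6)$. There are a dyadic number $C_1$ and a number $J_0$, depending only on $k,A,\delta$, with the following property.

Let $J\ge J_0$ and $n\ge0$ be integers, let $K_0\ge J^{4/\delta}$ be dyadic, and put $\eps=J^{-2}$ and $K_*=C_1^nK_0$. Assume \eqref{hyp},
\begin{equation}\label{timecond}
\log(2+T)\le(\log K_0)^2,\qquad J^n\ge K_0^{C_2}T,
\end{equation}
and one of the following:
\begin{enumerate}
\item[(A)] $k=2$, $B\le K_0^{4/5}$, and $\omega_2(T)\sigma_{K_*}^2\le\eps$;
\item[(B)] $k\ge3$, $B=1$, $a=0$, and $\omega_k(T)\sigma_{K_0}^k\le\eps$;
\item[(C)] $k\ge4$ is even, the sign is $+$, $\sigma_{K_0}\le K_*^{-\delta}$, and $\omega_k(T)\sigma_{K_0}^k\le\eps$.
\end{enumerate}
Then, for $t\in[0,T]$ and $N\ge C_1K_*$,
\begin{equation}\label{almost}
|E(u_{\le N}(t))-E(u_{\le N}(0))|\les\eps B_N^2.
\end{equation}
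If $s>0$ and $J_0$ is also large depending on $s$, then
\begin{equation}\label{tail}
\sup_{t\in[0,T]}\|u_{>C_1K_*}(t)\|_{H^s}\les_s\|u(0)\|_{H^s}+K_*^sc_{K_*}.
\end{equation}
The implicit constants may depend on $k,A,\delta$.
\end{prop}

We work under these assumptions until the proposition is proved. Enlarging $J_0$ makes $K_0$ large, and $K_0^{-\delta/2}\le\eps$. By Bernstein's inequality,
\begin{equation}\label{UN}
U_N:=\|u_{\le N}\|_{L^\infty([0,T]\times X)}\les B\log(2N)+aN^{1-s_k}.
\end{equation}
It follows that $U_N^k\les N^2$ for all $N\ge K_0$; in case (C) we use $B\le K_0^{2/k-\delta}$. For $K_0\le N\le K_*$, put
\[
\Lambda_N=N^{\frac{39}{40}}\ \text{ in cases (A) and (B)},\qquad\Lambda_N=B_N\ \text{ in case (C)}.
\]
Then $B_N\les\Lambda_N\le N$. In cases (A) and (B) we also have $U_N^k\le\Lambda_N^2$.

\subsection{A smoothing estimate along the solution}

Choose an even function $\chi\sim(1+x^2)^{-1}$ with $|\chi''|\les\chi$ and with Fourier support in $|\xi|\le\frac1{16(k+1)}$. One obtains it by convolving $(1+x^2)^{-1}$ with a nonnegative even Schwartz function having this Fourier support. For fixed $N$, write
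\[
[f](x)=\int_XN\chi(N(x-x'))f(x',y')\,dx'\,dy'.
\]
If $f\ge0$, then
\begin{equation}\label{slow}
[f](x+h)\les(1+N|h|)^2[f](x).
\end{equation}
If $f$ has Fourier support in $|\zeta|\les N$ and $1\le p<\infty$, then
\begin{equation}\label{localB}
[|\nabla f|^p]\les N^p[|f|^p],\qquad\int_\T|f(x,y)|^p\,dy\les[|f|^p](x).
\end{equation}
The first bound follows from \eqref{kernel}, \eqref{slow} and Jensen's inequality. For the second, reproduce $f$ by convolution in $x$ with a Schwartz kernel at scale $N^{-1}$.

Let $v=u_{\le N}$. It solves
\[
\partial_tv=\partial_x(\Psi+R),\qquad\Psi=-\Delta v+F(v),\qquad R=P_{\le N}F(u)-F(v).
\]
In particular,
\begin{equation}\label{dE}
\frac d{dt}E(v)=\int_X\nabla v\cdot\nabla\partial_xR+F(v)\partial_xR.
\end{equation}
For $K_0\le N\le K_*$ and $\Lambda=\Lambda_N$, we define a density and its source by
\[
\mu_N=\big[\Lambda^2v^2+\tfrac12|\nabla v|^2+G(v)\big],\qquad r_N=\big[\nabla v\cdot\nabla\partial_xR+(2\Lambda^2v+F(v))\partial_xR\big].
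\]

\begin{lemma}\label{density}
We have $\mu_N\sim[\Lambda^2v^2+|\nabla v|^2+|v|^{k+2}]$ and $\int\mu_N\,dx\les\Lambda^2$. Moreover,
\[
\partial_t\mu_N=\partial_xj+r_N,\qquad\text{where}\quad|j|+|\partial_x^2\mu_N|\les N^2\mu_N.
\]
\end{lemma}

\begin{proof}
The first claim follows from $U_N^k\le\Lambda^2$ in cases (A) and (B), and from the sign of $G$ in case (C). The second follows from \eqref{hyp}. Modulo $y$-derivatives,
\begin{align*}
2v\Psi_x&=\partial_x\big(3v_x^2+v_y^2-\partial_x^2(v^2)+2(k+1)G(v)\big),\\
\nabla v\cdot\nabla\Psi_x+F(v)\Psi_x&=\partial_x\big(v_x\Psi_x+\tfrac12\Psi^2\big).
\end{align*}
So the conservation law holds with
\[
j=\big[\Lambda^2\big(3v_x^2+v_y^2-\partial_x^2(v^2)+2(k+1)G(v)\big)+v_x\Psi_x+\tfrac12\Psi^2\big].
\]
The terms containing $\Lambda^2$ are $\les N^2\mu_N$, since $\Lambda\le N$ and $|\chi''|\les\chi$. By \eqref{localB},
\[
[\Psi^2]\les N^2[|\nabla v|^2]+U_N^k[|v|^{k+2}]\les N^2\mu_N,
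\]
and $|[v_x\Psi_x]|\les N[v_x^2]^{1/2}[\Psi^2]^{1/2}\les N^2\mu_N$. The bound for $\partial_x^2\mu_N$ follows again from $|\chi''|\les\chi$.
\end{proof}

\begin{lemma}\label{smoothing}
There is a dyadic $C_0=C_0(k,A,\delta)\ge8$ such that the following holds. Let $K_0\le K\le K_*$ and $I\subset[0,T]$, and suppose that $\|r_K\|_{L^1(I\times\R)}\le\Lambda_K^2$. Then, on $I$,
\[
z_L(u_{\le K})^k\les\eps\qquad\text{for all }L\ge C_0K.
\]
\end{lemma}

\begin{proof}
Write $v=u_{\le K}$, $\mu=\mu_K$, $\Lambda=\Lambda_K$ and $m(t,x)=\int_{-\infty}^x\mu(t,x')\,dx'$. Then $0\le m\les\Lambda^2$ and $\partial_tm=j+\int_{-\infty}^xr_K$. For a free wave $w=S(t)f$ of frequency $L$,
\[
\frac d{dt}\int_Xmw^2=-\int_X\mu(3w_x^2+w_y^2)+\int_X(\partial_x^2\mu+\partial_tm)w^2.
\]
Integrating over $I$ and using Lemma \ref{density}, we find
\[
\iint\mu|\nabla w|^2\les\Lambda^2\|f\|_{L^2}^2+K^2\iint\mu w^2.
\]
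Now $Lw$ is an average of translates of the components of $\nabla w$. By \eqref{kernel} and \eqref{slow}, this implies $L^2\int\mu w^2\les\int\mu|\nabla w|^2$. For large $C_0$ the last term above can be absorbed, and
\begin{equation}\label{kato}
\iint\mu w^2\les L^{-2}\Lambda^2\|f\|_{L^2}^2.
\end{equation}

Next we bound $|v|^k$ pointwise by $\mu$. In cases (A) and (B), \eqref{localB} gives
\[
\sup_yv^2\les\int_\T(v^2+|vv_y|)\,dy\les\Lambda^{-1}\mu,\qquad\text{so}\qquad|v|^k\les U_K^{k-2}\Lambda^{-1}\mu.
\]
In case (C), put $p=\frac k2+2\le k$. Since $2(p-1)=k+2$,
\[
\sup_y|v|^p\les\int_\T(|v|^p+|v|^{p-1}|v_y|)\,dy\les\mu,\qquad\text{so}\qquad|v|^k\les U_K^{\frac k2-2}\mu.
\]
In this case we also have $B_K^{k/2}=\sigma_K^{k/2}K\le K^{1-\delta}$. In all three cases, \eqref{kato} and \eqref{UN} therefore yield
\[
L\iint w^2|v|^k\les\frac KL\,K^{-\delta}(\log K)^k\|f\|_{L^2}^2.
\]
This extends to step waves with the $\ell^2$-norm of the data. With the $\ell^\infty$-norm we have the trivial constant $LTU_K^k\les TL^3$. By Lemma \ref{transfer} and \eqref{timecond},
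\[
z_L(v)^k\les\frac KL\,K^{-\delta}(\log K)^k\log^2\big((2+T)L\big)\les K^{-\delta/2}\le\eps.\qedhere
\]
\end{proof}

\subsection{Induction on time scales}

Consider all monomials of frequency $L$ in which $w_1$, $w_2$ and the $v_j$ are arbitrary spatial translates of $u_L$, $u_{L'}$ and $u$, respectively. On a given interval $I$, let $\mathfrak a_L$ be the supremum of $\iint|\mathfrak m|$ over these monomials, and let $\mathfrak b_L$ be the supremum of $|\iint\mathfrak m|$.

\begin{lemma}\label{source}
Let $I=[t_0,t_1]\subset[0,T]$ and $N\ge K_0$. Then
\[
|E(u_{\le N}(t_1))-E(u_{\le N}(t_0))|\les\sum_{L\ge N/C_*}\big(N^2\mathfrak b_L+U_N^k\mathfrak a_L\big).
\]
If $N\le K_*$, then also $\|r_N\|_{L^1(I\times\R)}\les N^2\sum_{L\ge N/C_*}\mathfrak a_L$.
\end{lemma}

\begin{proof}
Put
\[
F_L=F(u_{\le L})-F(u_{\le L/2})=\pm u_L\sum_{i=0}^ku_{\le L}^iu_{\le L/2}^{k-i}.
\]
Its Fourier support lies in $|\zeta|\le(2k+2)L$. Hence
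\[
R=\sum_{L>N}P_{\le N}F_L-\sum_{N/(2k+2)<L\le N}(1-P_{\le N})F_L.
\]
To estimate $\|r_N\|_{L^1}$, we test against a bounded function and move the convolution onto it. This produces a weight $b(t,x)$ with $|b|\les1$ and Fourier support in $|\xi|\le N/(16(k+1))$. For \eqref{dE} we take $b=1$. Write the projections and the two gradients as averages of translations. We are left with expressions
\begin{equation}\label{twotypes}
N^2\iint b\,v\,\partial_xF_L\qquad\text{and}\qquad\iint b\,F(v)\,\partial_xF_L,\qquad L>\frac N{2k+2},
\end{equation}
where the translations of $v=u_{\le N}$ and $F_L$ are suppressed.

Apply the Leibniz rule, expand all factors dyadically, and single out the two highest frequencies $L_1\ge L_2$. We have $L\le L_1\le\max(L,N)$, so each $L_1$ arises from $O(1)$ values of $L$. The Fourier support of $b$ lies in $|\zeta|\le L_1/4$. A nonzero contribution thus requires $L_1/4\le2(2k+1)L_2$, and hence $L_2\ge L_1/C_*$. After resummation, every other factor is a translate of some $u_{\le N'}$ with $N'\le L_1$, or of $u_L=u_{\le L}-u_{\le L/2}$.

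The first expression in \eqref{twotypes} is therefore a sum of $O(1)$ terms $N^2\iint b\,\mathfrak m$. Each is $\les N^2\mathfrak a_{L_1}$, and it is $\les N^2\mathfrak b_{L_1}$ when $b=1$.

The second expression has $2k+2$ factors. We choose $k$ of them that have index at most $N$, carry no derivative, and are not among the two leading ones. If $L>N$, the highest factor belongs to $F_L$, so they can be taken from $F(v)$. If $L\le N$, at least $2k-1$ factors are eligible. Estimating the chosen factors in $L^\infty$ leaves a monomial and gives the bound $U_N^k\mathfrak a_{L_1}$. Since $U_N^k\les N^2$, both claims follow.
\end{proof}

For $K_0\le K\le K_*$, we call an interval $I\subset[0,T]$ \emph{$K$-good} if $\omega_k(|I|)\sigma_K^k\le\eps$ and
\begin{equation}\label{good}
\|\partial_xP_LF(u)\|_{V'(I)}\le c_L\ \text{ for all }L>K,\qquad\|r_K\|_{L^1(I\times\R)}\le\Lambda_K^2.
\end{equation}
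Set $C_1=64C_*^2C_0$. On a good interval, these bounds improve by a factor $\eps$ from frequency $C_1K$ on.

\begin{lemma}\label{improve}
Let $I=[t_0,t_1]$ be $K$-good and let $N\ge C_1K$. Then
\begin{gather}
\|\partial_xP_NF(u)\|_{V'}\les\eps\sum_{L\ge N/C_*}\|u_L\|_V\les\eps c_N,\label{imp1}\\
|E(u_{\le N}(t_1))-E(u_{\le N}(t_0))|\les\eps B_N^2,\label{imp2}\\
\|r_N\|_{L^1(I\times\R)}\les\eps\Lambda_N^2\qquad\text{if }N\le K_*.\label{imp3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{duhamel}, \eqref{hyp} and \eqref{good},
\begin{equation}\label{Vbound}
\|u_L\|_V\les c_L\qquad(L>K).
\end{equation}
Take $L_0=C_0K$ in the definitions of $Z$ and $W$. Apply Lemma \ref{smoothing} to $u_{\le K}$ and Lemma \ref{zlemma} to the pieces of higher frequency. This gives
\[
\|u\|_Z+\|u\|_W\les\eps^{\frac1k}+\omega^{\frac1k}\sigma_K\les\eps^{\frac1k}.
\]
As $c_L$ decays geometrically, Corollary \ref{nonlinear} yields \eqref{imp1}. For $L\ge N/C_*$, Proposition \ref{monomial} gives $\mathfrak b_L\les\eps c_L^2$, and also $\mathfrak a_L\les\eps c_L^2$ if $k\ge3$. For $k\ge3$, the remaining claims now follow from Lemma \ref{source}, $U_N^k\les N^2$ and $B_N\les\Lambda_N$.

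For $k=2$, we need a separate bound for $\mathfrak a_L$. Split $g_j=g_j'+g_j''$ as in the proof of Proposition \ref{monomial}, and recall that $\omega\sigma_L^2\le1$.

\smallskip
\noindent(i) \underline{Terms with $g_1'g_2'$}: By \eqref{holder}, these contribute $O(c_L^2)$.

\noindent(ii) \underline{Terms with $g_1'g_2''$ or $g_1''g_2'$}: Pair the low factor with $w_1$ in $L^2$, and use the first bound in \eqref{L4} for the other two factors. We obtain
\[
L\cdot L^{-\frac12}c_L\cdot\omega c_L^2=c_L\,\omega\sigma_L^2\le c_L.
\]

\noindent(iii) \underline{Terms with $g_1''g_2''$}: Both bounds in \eqref{L4} together give
\[
\omega^{\frac74}L^{\frac78}c_L^4=L^{-\frac18}(\omega\sigma_L^2)^{\frac74}\sigma_L^{\frac12}\le L^{-\frac18}\sigma_L^{\frac12}.
\]

In case (A) we have $\sigma_L\le2L^{1/20}$ and $c_L\le2L^{-1/5}$. Thus $\mathfrak a_L\les L^{-1/10}$. Lemma \ref{source} bounds $\|r_N\|_{L^1}$ by $N^{19/10}=N^{-1/20}\Lambda_N^2$. By \eqref{UN}, it bounds the energy increment by $(\eps+N^{-1/10}\log^2N)B_N^2$. Since $N^{-1/20}\le\eps$, this proves \eqref{imp2} and \eqref{imp3}.
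\end{proof}

\begin{proof}[Proof of Proposition \ref{long}]
Put $K_i=C_1^iK_0$. We show by induction on $0\le i\le n$ that every $I\subset[0,T]$ satisfying
\begin{equation}\label{claim}
|I|\le J^iK_0^{-C_2},\qquad\omega_k(|I|)\sigma_{K_i}^k\le\eps
\end{equation}
is $K_i$-good.

Let $i=0$, $K=K_0$ and $I=[t_0,t_1]$. For $t\in I$, let $\vartheta(t)$ be the supremum of the ratios of the left-hand to the right-hand sides in \eqref{good}, computed on $[t_0,t]$. Since $u$ is smooth and $c_L\ge L^{-1}$, the function $\vartheta$ is continuous and $\vartheta(t_0)=0$. It suffices to show that $\vartheta(t)\le1$ implies $\vartheta(t)\le\frac12$.

If $\vartheta(t)\le1$, then $[t_0,t]$ is $K$-good. By \eqref{imp1}, the ratios with $L\ge C_1K$ are $O(\eps)$. Next, $\sigma_K\les K$ and $\max(0,\frac{k-3}{k+2})<s_k$. Hence \eqref{Vbound}, Corollary \ref{Vest}, and Bernstein's inequality for $u_{\le K}$ give $\|u\|_{L^{k+2}([t_0,t]\times X)}\les K$. Consequently, $F(u)$ and $F(u_{\le K})$ have norm
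\[
\les|I|^{\frac1{k+2}}K^{k+1}\le K^{-5}\qquad\text{in }L^1\big([t_0,t],L^{\frac{k+2}{k+1}}\big).
\]
By Bernstein's inequality,
\[
\|\partial_xP_LF(u)\|_{L^1L^2}\les K^{-3}\quad(K<L<C_1K),\qquad\|r_K\|_{L^1}\les K^3\|R\|_{L^1L^2}\les K^{-1}.
\]
So $\vartheta(t)\les\eps+K^{-1}$, which is at most $\frac12$ for large $J_0$.

Now let $I$ satisfy \eqref{claim} at level $i+1$, and divide it into $J$ equal parts. Each part satisfies \eqref{claim} at level $i$. In cases (B) and (C), the second condition holds by assumption. In case (A) it follows, for $J\ge C_1^{12}$, from
\[
\omega_2(|I|/J)\le J^{-\frac16}\omega_2(|I|),\qquad\sigma_{K_i}\le C_1\sigma_{K_{i+1}}.
\]
Thus all parts are $K_i$-good. Summing \eqref{imp1} and \eqref{imp3} over them gives \eqref{good} on $I$ with $K=K_{i+1}$, with an additional factor $O(J\eps)=O(J^{-1})$ on the right-hand sides. For large $J_0$ this closes the induction.

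By \eqref{timecond}, every subinterval of $[0,T]$ is $K_*$-good, so \eqref{almost} follows from \eqref{imp2}. On $[0,T]$, \eqref{duhamel} and \eqref{imp1} give
\[
\|u_N\|_V\les\|u_N(0)\|_{L^2}+\eps\sum_{L\ge N/C_*}\|u_L\|_V\qquad(N\ge C_1K_*).
\]
Multiply by $N^s$ and take the $\ell^2$-norm, which is finite since $u$ is smooth. By Schur's test, the terms with $L\ge C_1K_*$ can be absorbed if $\eps$ is small depending on $s$. The remaining $O(1)$ terms are covered by \eqref{Vbound}. This proves \eqref{tail}.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem \ref{GWP}]
For all $f\in H^1$ with $\|f\|_{L^2}\le\|u_0\|_{L^2}$,
\begin{equation}\label{coercive}
|E(f)|\le\Ecal(f)\les1+|E(f)|.
\end{equation}
This is clear in the defocusing case. For focusing mZK it follows from the Gagliardo-Nirenberg inequality on the cylinder \cite[Lemma 1.1]{FM},
\begin{equation}\label{GN}
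\|f\|_{L^4}^4\le2\|Q\|_{L^2(\R^2)}^{-2}\|f\|_{L^2}^2\big(\|\nabla f\|_{L^2}^2+C\|f\|_{L^2}^2\big).
\end{equation}
Theorem \ref{LWP} and the conservation laws settle the case $s\ge1$. They also show that each truncation $P_{\le N}u_0$ generates a global $H^\infty$-solution. Let $s<1$, and let $u$ denote any of these smooth solutions. By continuous dependence and the lifespan statement in Theorem \ref{LWP}, it suffices to bound $\sup_{[0,T]}\|u(t)\|_{H^s}$ independently of the truncation.

Let $N_*$ be a large dyadic number, and put $B=aN_*^{1-s_k}$, where
\[
a=\begin{cases}N_*^{s_k-s},&s>s_k,\\ \sup_{N\ge N_*}N^{-\frac34}\big(1+\|P_{\le N}u_0\|_{H^1}\big),&k=2,\ s=\frac14.\end{cases}
\]
Then $B\ge1$, and $a\to0$ as $N_*\to\infty$; at the endpoint this follows by dominated convergence. We claim that
\begin{equation}\label{initial}
\Ecal(u_{\le N}(0))\les B_N^2\qquad\text{for all }N,
\end{equation}
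uniformly in $N_*$ and in the truncation. For $s>s_k$, Bernstein's inequality and $k-(k+2)s\le2-2s$ bound the left-hand side by $CN^{2-2s}\le CB_N^2$. At the endpoint, we use \eqref{GN} and the definition of $a$.

The constant $A$ will be fixed below in terms of $u_0$, $k$ and $s$ only. Choose $0<\delta\le\frac1{40}$, with $2\delta<s-s_k$ if $s>s_k$. Let $K_0$ be the least dyadic number $\ge N_*^{1-\delta}$, and let $n$ be maximal with $C_1^{n+1}K_0\le N_*$. Then
\[
K_*\sim N_*,\qquad n\ge\frac{\delta\log N_*}{\log C_1}-3.
\]
We can therefore fix $J\ge J_0$, as large as we like and independent of $T$ and $N_*$, so that $J^n\ge N_*^{C_2+1/\delta}$ for all large $N_*$. Then $K_0\ge J^{4/\delta}$ and \eqref{timecond} hold whenever $N_*$ is large and $N_*\ge(1+T)^\delta$.

If $k=2$, then $B\le N_*^{3/4}\le K_0^{4/5}$ and $\sigma_{K_*}\les a$. If $k\ge4$, then $\sigma_{K_0}\le N_*^{s_k-s+\delta}\le K_*^{-\delta}$ for large $N_*$. So (A), respectively (C), holds as soon as
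\begin{equation}\label{choice}
\omega_2(T)a^2\ll\eps,\qquad\text{respectively}\qquad\omega_k(T)N_*^{-k(s-s_k-\delta)}\le\eps.
\end{equation}
For any given $T$, this is true if $N_*$ is large enough.

Suppose now that \eqref{hyp} holds on $[0,T']\subset[0,T]$. For $N\ge N_*$, we combine \eqref{almost}, \eqref{coercive} and \eqref{initial} to get
\[
\Ecal(u_{\le N}(t))\le C\big(1+C(A,\delta)\eps\big)B_N^2\le2CB_N^2.
\]
Here $C$ is independent of $A$ and $\delta$, and $J$ has been taken large. For $N<N_*$, we have $u_{\le N}=P_{\le N}u_{\le N_*}$ and $B_{N_*}=2B\le2B_N$. Altogether, $\Ecal(u_{\le N}(t))\le C'B_N^2$ for all $N$ and $t\le T'$, with $C'$ independent of $A$ and $\delta$.

Fix $A\ge1+\|u_0\|_{L^2}$ so that $A^2$ exceeds twice $C'$ and twice the constant in \eqref{initial}. The function $t\mapsto\sup_NB_N^{-2}\Ecal(u_{\le N}(t))$ is continuous, so \eqref{hyp} holds on all of $[0,T]$. Interpolating between $L^2$ and $H^1$ for the low frequencies, and using \eqref{tail} for the high ones, we conclude that
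\[
\sup_{[0,T]}\|u(t)\|_{H^s}\les B^s+\|u_0\|_{H^s}+N_*^{s-1}B\les B^s.
\]
This proves global existence.

If $s>s_k$, then $B^s=N_*^{s(1-s)}$. Since $\delta$ may be taken arbitrarily small, \eqref{choice} allows $N_*\sim(1+T)^{p+}$, with $p=\frac1{4s-1}$ for $k=2$, $p=\frac1{12s-6}$ for $k=4$, and $p=0$ for $k\ge6$. This gives \eqref{lowgrowth}.
\end{proof}

\section{Growth bounds for higher Sobolev norms}

In Section 5.4 the factor $J$ was a large constant. For $H^1$-bounded solutions we let it grow with time.

\begin{proof}[Proof of Theorem \ref{Growth}]
Fix $T\ge1$. By Theorem \ref{LWP}, $u$ is a limit in $C([0,T],H^s)$ of $H^\infty$-solutions. After slightly enlarging the $H^1$-bound, we may thus assume that $u$ is smooth. By the Sobolev embedding theorem, \eqref{hyp} holds with $B=1$, $a=0$, and a constant $A$ that depends only on $k$ and the $H^1$-bound. In particular, $c_N=N^{-1}$ and $\sigma_N=N^{s_k-1}$.

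Put $\delta=\frac1{40}$, $\ell=\sqrt{\log(2+T)}$ and $J=\lceil J_0e^\ell\rceil$. Let $K_0$ be the least dyadic number $\ge J^{160}T^{\gamma_k}$. The number $k(1-s_k)$ equals $\frac32$ for $k=2$ and $2$ for $k\ge3$. Hence $\omega_k(T)\les T^{\gamma_kk(1-s_k)}$, and
\[
\omega_k(T)\sigma_{K_0}^k\les J^{-240}.
\]
So (A) or (B) holds. The first condition in \eqref{timecond} holds because $\log K_0\ge\ell$. The second holds for
\[
n=\Big\lceil\frac{\log(K_0^{C_2}T)}{\log J}\Big\rceil\les\ell.
\]
It follows that $K_*=C_1^nK_0\les T^{\gamma_k}e^{C\ell}$. Using the $H^1$-bound for the low frequencies and \eqref{tail} for the high ones, we arrive at
\[
\sup_{[0,T]}\|u(t)\|_{H^s}\les\|u_0\|_{H^s}+K_*^{s-1}\les\|u_0\|_{H^s}+T^{\gamma_k(s-1)}e^{C\sqrt{\log(2+T)}}.\qedhere
\]
\end{proof}

\end{document}
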